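\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\bC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\mat}{\overline{\cA}_t}
\newcommand{\qg}{{_qSL_2}}
\newcommand{\un}{\underline}
\newcommand{\bn}{\mathbf n}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Skeins and Observables by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bullock, Frohman and
Kania-Bartoszy\'nska that identifies the Kauffman bracket skein algebra
of a surface with boundary, away from roots of unity, with the
observables of a lattice gauge field theory. The proof is a dimension
count based on the Clebsch--Gordan rule.
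\end{abstract}

\maketitle

\section{Introduction}

A lattice $\Gamma$ modeling a surface $F$ with boundary gives rise to two
quantizations of the $SL_2$-characters of $\pi_1(F)$. One is the Kauffman
bracket skein algebra $K_t(F)$. The other is the algebra $\cO(\Gamma)$ of
observables in a gauge field theory that originates in \cite{AGS,BR1}.
Bullock, Frohman and Kania-Bartoszy\'nska identified the two over formal
power series in \cite{lattice}, and in \cite{BFK} for every nonzero complex
$t$ that is not a root of unity. The second proof uses the topological
invariance of $\cO(\Gamma)$ to pass to a trivalent lattice. It then matches
a basis built from Jones--Wenzl idempotents with a basis of observables.
The result has since been absorbed into larger theories: stated skein
algebras \cite{CL,Faitg,Korinman}, factorization homology \cite{Cooke},
and skeins colored by modules over a ribbon Hopf algebra
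\cite[Theorem 6.9]{BFR}.

Here we obtain the theorem of \cite{BFK} by counting. Both algebras are
filtered by a degree. Every observable of degree at most $N$ is the Wilson
operator of a skein of degree at most $N$. By the Clebsch--Gordan rule,
the space of these skeins is no larger than the space of these observables.
Hence the Wilson map is bijective. The argument runs on the given lattice.
It needs no idempotents, no orientations of links, no basis theorem for
$K_t(F)$, and no proof that any family of diagrams is linearly independent.
Only definitions are taken from \cite{lattice,BFK}. The results we quote
are the Clebsch--Gordan rule and the existence of the Kauffman bracket
tangle functor.

The ingredients are classical. Propositions \ref{count} and \ref{span}
go back to Rumer, Teller and Weyl \cite{RTW}. Our strategy of combining
surjectivity with a count is the one Kuperberg \cite[Section 2]{Kup} uses
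in a disk, applied to the whole surface at once. Lifting invariants to
tensor powers follows Procesi \cite{Procesi}. In the commutative case,
multicurves are compared with matrix coefficients in
\cite[Section 12]{FG}. That Wilson operators multiply by stacking is known
from \cite{BR2,lattice,Faitg}; we include a proof.

Section \ref{kauffman} gives a spanning set for the skein algebra, and
Section \ref{reps} fixes notation for quantum $SL_2$. In Section \ref{lgft}
we define the observables and count them. Section \ref{temperley} shows
that crossingless tangles account for all invariants at a vertex. The
theorem is stated and proved in Section \ref{observable}.

\section{Kauffman Bracket Skein Algebra}\label{kauffman}

Throughout, $t\in\bC$ is nonzero and not a root of unity. A \emph{lattice}
$\Gamma$ is a finite graph in which each edge $e$ runs from an initial
half-edge $e^+$ to a terminal half-edge $e^-$, and the half-edges at each
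vertex are linearly ordered. Its \emph{envelope} $F$ is the oriented
surface with a disk for each vertex and a band for each edge. The bands are
attached around each disk in the given order, starting from a boundary
point called the cilium.

The algebra $K_t(F)$ is spanned over $\bC$ by the isotopy classes of framed
links in $F\times[0,1]$, the empty link among them, modulo the relations
\[
L_\times=tL_0+t^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(t^2+t^{-2})L .
\]
Here $L_\times$ has a crossing whose upper strand runs from southwest to
northeast, and $L_0$ and $L_\infty$ are its vertical and horizontal
smoothings. In the product $L*L'$ the link $L$ lies under $L'$.

Cut each band along a transverse arc $c_e$. This leaves a disk $F_v$ for
each vertex $v$. With its cilium at infinity, $F_v$ is an upper half plane
whose boundary contains one interval for each half-edge at $v$, in order
from left to right. The surface is reassembled by gluing the interval of
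$e^+$ to that of $e^-$ by a half turn.

A \emph{diagram} $L$ is a blackboard framed link diagram in $F$ that is
transverse to the arcs $c_e$ and has no crossings on them. It meets $F_v$
in a tangle $L_v$. Its \emph{weight} is $\bn=(n_e)$, where
$n_e=|L\cap c_e|$, and its \emph{degree} is $|\bn|=\sum_e n_e$. Let
$K^N\subset K_t(F)$ be the span of the diagrams of degree at most $N$.

A \emph{matching} is a tangle in a half plane with no crossings and no
circles. It is \emph{reduced} if no arc has both ends on the same interval.
A diagram $L$ is reduced if every $L_v$ is a reduced matching. We do not
distinguish reduced diagrams that have the same weight and isotopic
matchings.

\begin{proposition}\label{reduce}
The reduced diagrams of degree at most $N$ span $K^N$.
\end{proposition}

\begin{proof}
Smoothing crossings and deleting circles that lie in some $F_v$ leaves the
degree unchanged. If an arc then has both ends on one interval, push an
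innermost such arc across the corresponding $c_e$. The degree drops by
two, and we conclude by induction.
\end{proof}

\section{Representations}\label{reps}

We use the matrix model of \cite{matrix}. The Hopf algebra $\cA_t$ is
generated by $X$, $Y$, $K^{\pm1}$, subject to
\[
KX=t^2XK,\quad KY=t^{-2}YK,\quad XY-YX=\frac{K^2-K^{-2}}{t^2-t^{-2}}.
\]
The element $K$ is grouplike, and $\Delta(Z)=Z\otimes K+K^{-1}\otimes Z$
for $Z=X,Y$. Write $\un m$ for the standard irreducible module of dimension
$m+1$. These modules embed $\cA_t$ densely in
\[
\mat=\prod_{m\ge0}\operatorname{End}(\un m),
\]
a topological ribbon Hopf algebra with antipode $S$, counit $\epsilon$ and
$R$-matrix $R$. Tensor powers of $\mat$ are understood to be completed.
The matrix coefficients of the modules $\un m$ form a basis of $\qg$.

\begin{fact}[Clebsch--Gordan; see {\cite[Chapter VII]{Kassel}}]\label{CG}
We have $\un m^*\cong\un m$ and
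\[
\un m\otimes\un n\cong\bigoplus_{a=0}^{\min(m,n)}\un{m+n-2a}.
\]
\end{fact}

Put $V=\un1$. By Fact \ref{CG}, $V^{\otimes n}$ is the direct sum of $\un n$
and modules $\un m$ with $m<n$.

A linear functional $\phi$ on a module $U$ is \emph{invariant} if
$\phi(yu)=\epsilon(y)\phi(u)$. Denote the space of these by $\Inv(U')$.
The following remark will be used twice.

\begin{itemize}
\item[$(*)$] Let $c:U_1\to U_2$ be a module map with $U_2$ completely
reducible. If $\phi\in\Inv(U_1')$ vanishes on $\ker c$, then
$\phi=\psi\circ c$ for some $\psi\in\Inv(U_2')$.
\end{itemize}

\noindent Indeed, $\phi$ descends to the image of $c$, and we extend it by
zero on a complementary submodule.

\section{Lattice Gauge Field Theory}\label{lgft}

The definitions are those of \cite{lattice,BFK}. Connections, fields and
the gauge algebra are, respectively,
\[
\bA=\bigotimes_e\mat,\qquad C[\bA]=\bigotimes_e\qg,\qquad
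\cG=\bigotimes_v\mat .
\]
An element $y\in\mat$ acts on a connection $\otimes_ex_e$ \emph{at} $e^+$
by $x_e\mapsto yx_e$, and \emph{at} $e^-$ by $x_e\mapsto x_eS(y)$. The
factor of $\cG$ belonging to $v$ acts by the iterated coproduct, with the
$j$-th tensor factor acting at the $j$-th half-edge of $v$. The
\emph{observables} $\cO(\Gamma)$ are the fields that are invariant as
functionals on $\bA$.

Fields are multiplied by $(fg)(x)=(f\otimes g)(\nabla x)$, where $\nabla x$
is computed in two stages.
\begin{enumerate}
\item[(i)] Double each edge $e$ into edges $e'$ and $e''$, carrying the two
factors of $\Delta(x_e)=\sum x_e'\otimes x_e''$. They are ordered $e',e''$
at the initial vertex and $e'',e'$ at the terminal vertex.
\item[(ii)] At each vertex, move the primed half-edges to the left. That
is, as long as a doubly primed half-edge is directly followed by a primed
one, let $R$ act at this ordered pair and transpose the two.
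\end{enumerate}
The outcome is read as a connection on two copies of $\Gamma$.

As a $\cG$-module, $\bA$ is the product over all weights $\bn$ of the
modules $\bA_\bn=\bigotimes_e\operatorname{End}(\un{n_e})$, and $C[\bA]$ is
the direct sum of their duals. Therefore
\[
\cO(\Gamma)=\bigoplus_\bn\cO_\bn,\qquad\text{where }\cO_\bn=\Inv(\bA_\bn').
\]
Set $\cO^N=\bigoplus_{|\bn|\le N}\cO_\bn$. This space is finite dimensional.

\begin{proposition}\label{count}
There are at most $\dim\cO_\bn$ reduced diagrams of weight $\bn$.
\end{proposition}

\begin{proof}
Under the actions at $e^+$ and $e^-$ we have
$\operatorname{End}(\un{n_e})\cong\un{n_e}\otimes\un{n_e}^*
\cong\un{n_e}\otimes\un{n_e}$. Group these factors by vertices. If the
half-edges at $v$ have weights $n_1,\dots,n_r$, then $v$ receives the module
$U_v=\un{n_1}\otimes\dots\otimes\un{n_r}$, and
$\dim\cO_\bn=\prod_v\dim\Inv(U_v')$. So it is enough to show that there are
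at most $\dim\Inv(U_v')$ reduced matchings at $v$.

This dimension is the multiplicity of $\un0$ in $U_v$. Applying
Fact \ref{CG} from left to right, we find that it is the number of integer
sequences $(a_1,\dots,a_r)$ such that
\begin{equation}\label{path}
0\le a_j\le\min(m_{j-1},n_j),\qquad m_r=0,
\end{equation}
where $m_0=0$ and $m_j=m_{j-1}+n_j-2a_j$.

Given a reduced matching, let $a_j$ be the number of arcs whose right end
is on the $j$-th interval. Then $m_j$ is the number of arcs passing over the
gap after that interval. The $a_j$ arcs all begin on earlier intervals, so
(\ref{path}) holds. On each interval the right ends precede the left ends,
because a left end directly followed by a right end would be joined to it.
Thus $(a_1,\dots,a_r)$ determines which endpoints are left ends. As with
parentheses, this determines the matching.
\end{proof}

\section{Temperley--Lieb Theory}\label{temperley}

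The module $V$ has a basis $u_+,u_-$ with $Ku_\pm=t^{\pm1}u_\pm$,
$Xu_-=u_+$ and $Yu_+=u_-$. Define an invariant vector $\eta\in V\otimes V$
and an invariant functional $\mu$ on $V\otimes V$ by
\begin{gather*}
\eta=it\,u_+\otimes u_--it^{-1}u_-\otimes u_+,\\
\mu(u_+\otimes u_-)=it,\quad \mu(u_-\otimes u_+)=-it^{-1},\quad
\mu(u_\pm\otimes u_\pm)=0 .
\end{gather*}
Direct computation gives
\[
(\mu\otimes1)(1\otimes\eta)=1=(1\otimes\mu)(\eta\otimes1),\qquad
\mu\eta=-t^2-t^{-2}.
\]
On $V\otimes V$ the $R$-matrix is $t^{H\otimes H}+(t-t^{-3})X\otimes Y$,
where $Hu_\pm=\pm u_\pm$. Followed by the flip, it equals
$t+t^{-1}\eta\mu$. These identities underlie the following standard
construction.

\begin{fact}[\cite{Kauffman,RT}]\label{functor}
A framed tangle $T$ with $n$ lower and $k$ upper endpoints determines an
intertwiner $\br T:V^{\otimes n}\to V^{\otimes k}$ that is an isotopy
invariant and obeys the skein relations. Stacking goes to composition,
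juxtaposition to tensor product, a cap to $\mu$ and a cup to $\eta$. If $T$
consists of $a$ parallel strands crossing over $b$ parallel strands from
lower left to upper right, then $\br T$ is the action of $R$ on
$V^{\otimes a}\otimes V^{\otimes b}$ followed by the flip.
\end{fact}

\begin{proposition}\label{span}
Every invariant functional $\phi$ on $V^{\otimes n}$ is a linear combination
of the functionals $\br M$, with $M$ a matching of $n$ points.
\end{proposition}

\begin{proof}
This is clear for $n=0$, so let $n>0$. Let $\mu_j$ be the map that applies
$\mu$ to the factors $j$ and $j+1$, and let $Q$ be the kernel of
\[
(\mu_1,\dots,\mu_{n-1}):V^{\otimes n}\longrightarrow
\bigoplus_{j=1}^{n-1}V^{\otimes(n-2)} .
\]
Index the coordinates of $V^{\otimes n}$ by words in $+$ and $-$. For a
vector in $Q$, replacing a subword $+-$ by $-+$ multiplies the coordinate by
$t^2$. Hence $\dim Q\le n+1$. On the other hand $Q$ contains the summand
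$\un n$, which does not occur in the target. So $Q=\un n$, and $\phi$
vanishes on $Q$. By $(*)$ we have $\phi=\sum_j\psi_j\circ\mu_j$ with each
$\psi_j$ invariant. Apply induction to the $\psi_j$.
\end{proof}

\section{Observables and the Skein Algebra}\label{observable}

We can now prove the main theorem of \cite{BFK}.

\begin{theorem}\label{iso}
For every lattice $\Gamma$ with envelope $F$, and every nonzero $t\in\bC$
that is not a root of unity, $K_t(F)$ is isomorphic as an algebra to the
observables $\cO(\Gamma)$ of the theory based on $(\mat,\qg)$.
\end{theorem}

\begin{proof}
Let $\eta_n\in V^{\otimes n}\otimes V^{\otimes n}$ be the value of $n$
nested cups. For $x\in\mat$ put
\[
h_n(x)=(x\otimes1)\eta_n .
\]
Invariance of $\eta_n$ gives $(1\otimes z)\eta_n=(S(z)\otimes1)\eta_n$, and so
\begin{equation}\label{equivariant}
h_n(yxS(z))=(y\otimes z)h_n(x).
\end{equation}
Given a weight $\bn$, apply $h_{n_e}$ on each edge $e$, assign the two
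copies of $V^{\otimes n_e}$ to $e^+$ and $e^-$ respectively, and group the
factors by vertices in the order of the half-edges. By (\ref{equivariant})
this is a map of $\cG$-modules
\[
h_\bn:\bA\longrightarrow\bigotimes_vV^{\otimes n_v},
\]
where $n_v$ is the sum of the weights of the half-edges at $v$. The
\emph{Wilson operator} of a diagram $L$ of weight $\bn$ is the observable
\[
W_L=\Bigl(\bigotimes_v\br{L_v}\Bigr)\circ h_\bn .
\]
(On simple diagrams this is the auxiliary linear map $\Phi_u$ of \cite{BFK}.)

\smallskip
\emph{The rule $L\mapsto W_L$ defines a linear map
$\Phi:K_t(F)\to\cO(\Gamma)$.}
A framed Reidemeister move or a skein relation can be isotoped into a single
$F_v$, where Fact \ref{functor} applies. By general position it remains to
check that $W_L$ is unchanged when a tangle $T$ slides across an arc $c_e$.
Say $T$ stands on the interval of $e^+$ and has $n$ lower and $k$ upper
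endpoints. The slide changes $n_e$ from $n$ to $k$, and leaves the half turn
$T^\circ$ of $T$ standing on the interval of $e^-$. Sliding $T$ around nested
cups in the plane shows that
$(\br T\otimes1)\eta_n=(1\otimes\br{T^\circ})\eta_k$. Since $\br T$ commutes
with $x$, we obtain
\[
(\br T\otimes1)h_n(x)=(1\otimes\br{T^\circ})h_k(x),
\]
as required.

\smallskip
\emph{The map $\Phi$ is a homomorphism.}
Draw $L*L'$ so that on the interval of each $e^+$ the strands of $L$ precede
those of $L'$. On the interval of $e^-$ they then follow those of $L'$. If
$L$ and $L'$ have weights $n$ and $n'$ on $e$, then $\eta_{n+n'}$ is
$\eta_{n'}$ nested inside $\eta_n$. Hence $h_{n+n'}(x)$ is $h_{n'}(x'')$
nested inside $h_n(x')$, summed over $\Delta(x)$. This is stage (i) of
$\nabla$.

In $F_v$, the tangle $(L*L')_v$ is isotopic to a braid that carries the
strands of $L$ to the left under those of $L'$, topped by $L_v$ and $L'_v$
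side by side. By Fact \ref{functor} and (\ref{equivariant}), the braid
performs stage (ii). Thus
\[
W_{L*L'}=(W_L\otimes W_{L'})\circ\nabla=W_LW_{L'}.
\]
The empty diagram goes to the unit $\otimes_e\epsilon$.

\smallskip
\emph{The image $\Phi(K^N)$ contains $\cO^N$.}
Let $f\in\cO_\bn$ with $|\bn|\le N$. Since $\eta_n$ is nondegenerate,
$h_n(x)$ determines the action of $x$ on $V^{\otimes n}$, and hence on the
summand $\un n$. So the projection $\bA\to\bA_\bn$ factors through $h_\bn$,
and $f$ vanishes on $\ker h_\bn$. By $(*)$, $f=\psi\circ h_\bn$ for some
\[
\psi\in\Inv\Bigl(\Bigl(\bigotimes_vV^{\otimes n_v}\Bigr)'\Bigr)
=\bigotimes_v\Inv\bigl((V^{\otimes n_v})'\bigr).
\]
By Proposition \ref{span}, $\psi$ is a linear combination of functionals
$\bigotimes_v\br{M_v}$ with each $M_v$ a matching. Any such family $(M_v)$
glues to a diagram of weight $\bn$. Hence $f\in\Phi(K^N)$.

\smallskip
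\emph{The map $\Phi$ is bijective.}
The preceding step and Propositions \ref{reduce} and \ref{count} give
\[
\dim\cO^N\le\dim\Phi(K^N)\le\dim K^N\le\dim\cO^N<\infty .
\]
So $\Phi$ maps $K^N$ bijectively onto $\cO^N$ for every $N$. These subspaces
increase with $N$ and exhaust $K_t(F)$ and $\cO(\Gamma)$.
\end{proof}

The choice of crossing in stage (ii) is immaterial. With the opposite choice
the proof gives $W_LW_{L'}=W_{L'*L}$, and $K_t(F)$ is isomorphic to its
opposite algebra. To see this, take an orientation reversing diffeomorphism
$\sigma$ of $F$. The map $(p,s)\mapsto(\sigma(p),1-s)$ of $F\times[0,1]$
preserves the skein relations and reverses the order of stacking.

\end{document}
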